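\documentclass[pra,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}

\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\ip}[2]{\langle \bm{x}_{#1},\bm{x}_{#2}\rangle}

\title{Restrictions on sums of relaxation rates \\
derived from the Lindblad-type master equations for $d$-level systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any Lindblad-type master equation for a $d$-level system, no $k$ relaxation rates together can exceed the fraction $(k+2)/(2d)$ of the sum of all rates. The known bound on the largest rate gives only the fraction $k/d$, so the restriction is strictly stronger for every $3\le k\le 2d-3$. The constant is the best possible for every even $k\le 2d-2$, and lies within $1/(2kd)$ of the best possible for odd $k$ between $3$ and $2d-3$. No assumption is made on the Hamiltonian or on the stationary state.
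\end{abstract}
\maketitle

A quantum system in contact with an environment loses energy and coherence on several time scales. These scales can be read off from measured decay curves without a microscopic model of the environment. It is therefore useful to know which combinations of them are compatible with the general principles of open quantum dynamics.

For a $d$-level system, a Markovian and completely positive evolution obeys the Lindblad-type master equation \cite{ref:Gorini,ref:Lindblad}
\begin{equation}\label{eqn:MEq}
\frac{d\rho}{dt}={\mathcal L}\rho=-i[H,\rho]+\sum_i\Big(V_i\rho V_i^\dagger-\frac12\{V_i^\dagger V_i,\rho\}\Big),
\end{equation}
where $H$ is Hermitian and the $V_i$ can be taken traceless. One eigenvalue of ${\mathcal L}$ is zero. The real parts of the other eigenvalues of $-{\mathcal L}$, counted with algebraic multiplicity, are the relaxation rates, or inverse relaxation times. We write them as $\Gamma_1\ge\Gamma_2\ge\dots\ge\Gamma_{d^2-1}\ge0$ and denote their sum by $\Gamma$. The result of this letter is that every equation (\ref{eqn:MEq}) satisfies
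\begin{equation}\label{eqn:Main}
\Gamma_1+\Gamma_2+\dots+\Gamma_k\le\frac{k+2}{2d}\,\Gamma\qquad(k=1,\dots,d^2-1).
\end{equation}

Let us first recall what is known. For $d=2$, Gorini, Kossakowski and Sudarshan \cite{ref:Gorini} found that the three rates obey the triangle inequalities when the Hamiltonian and dissipative parts of ${\mathcal L}$ commute. Kimura \cite{ref:Kimura} removed this assumption, so that $\Gamma_1\le\Gamma/2$ for all $2$-level systems. After a weaker bound for general $d$ \cite{ref:KAW}, Chru\'sci\'nski {\it et~al.} \cite{ref:CKKS} conjectured
\begin{equation}\label{eqn:Known}
\Gamma_1\le\Gamma/d .
\end{equation}
This was proved by Muratore-Ginanneschi, Kimura and Chru\'sci\'nski \cite{ref:MKC}. It has since been extended to $2$-positive semigroups and maps \cite{ref:CEKM,ref:ECKM} and to evolutions that do not preserve the trace \cite{ref:Tanninen}. Disks containing the whole spectrum are also known for purely dissipative generators \cite{ref:Disks}.

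The constant in (\ref{eqn:Known}) cannot be lowered. However, these bounds constrain one eigenvalue at a time, and they do not tell the whole story when $d\ge3$. Relation (\ref{eqn:Known}) allows $d$ equal rates with all the others zero, whereas Amato and Facchi \cite{ref:Amato} showed that at least $2d-2$ rates are nonzero if $\Gamma>0$. This raises the question of how large a share of $\Gamma$ a few fast modes can carry. A hint comes from the case $H=0$ with a single Hermitian $V$, where $-2{\mathcal L}$ is a double commutator. There, (\ref{eqn:Main}) with even $k$ follows from the Lu--Wenzel inequality for normal matrices, proved by Ge, Li, Lu and Zhou \cite{ref:GLLZ}. We shall see that the same constant holds for all generators.

Since (\ref{eqn:Known}) covers $k=1,2$, we assume $k\ge3$. We start with the symmetrization used in Ref.~\cite{ref:CEKM} to prove (\ref{eqn:Known}). Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm, and adjoints and orthogonality refer to the corresponding inner product. By continuity of the spectrum, we may assume that ${\mathcal L}$ has a positive definite stationary state $\sigma$ \cite{note:Faithful}. Put
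\begin{equation}
\tilde{\mathcal L}X=\sigma^{-1/4}{\mathcal L}(\sigma^{1/4}X\sigma^{1/4})\sigma^{-1/4},\qquad
{\mathcal S}=-\frac12(\tilde{\mathcal L}+\tilde{\mathcal L}^\dagger).
\end{equation}
Let $A_\nu$ run over the Hermitian matrices obtained as real and imaginary parts of the traceless matrices $\sigma^{-1/4}V_i\sigma^{1/4}$. Then, for some Hermitian $G$,
\begin{equation}\label{eqn:S}
{\mathcal S}X=GX+XG-\sum_\nu A_\nu XA_\nu .
\end{equation}
Since $\tilde{\mathcal L}$ is similar to ${\mathcal L}$ and $\tr A_\nu=0$, the trace of the map ${\mathcal S}$ is $\Gamma=2d\tr G$.

Both $\tilde{\mathcal L}$ and $\tilde{\mathcal L}^\dagger$ annihilate $\sigma^{1/2}$. The positive maps $e^{-t{\mathcal S}}$ $(t\ge0)$ thus fix a positive definite matrix and are uniformly bounded, so ${\mathcal S}\ge0$. As ${\mathcal S}$ preserves Hermiticity, its $k$ largest eigenvalues have orthonormal Hermitian eigenvectors $X_1,\dots,X_k$. By Ky Fan's theorem \cite{ref:Fan}, the sum of the $k$ largest real parts of eigenvalues of an operator is at most the corresponding sum for its Hermitian part. Hence
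\begin{equation}\label{eqn:Fan}
\Gamma_1+\dots+\Gamma_k\le\sum_{\alpha=1}^k\tr X_\alpha{\mathcal S}(X_\alpha).
\end{equation}

The new ingredient is the following matrix inequality. {\it Let $X_1,\dots,X_k$ $(k\ge3)$ be orthonormal Hermitian matrices, and put $K=k/2$ and $M=\sum_\alpha X_\alpha^2$. Then $K+1-M$ is positive definite, and $Y=(K+1-M)^{1/2}$ satisfies
\begin{equation}\label{eqn:Q}
Q(A)\equiv\sum_{\alpha=1}^k\tr X_\alpha AX_\alpha A+\tr YAYA\ge0
\end{equation}
for every Hermitian $A$.}

Granting this, add the nonnegative number $\tr Y{\mathcal S}(Y)$ to the right side of (\ref{eqn:Fan}). Since $M+Y^2=K+1$, Eq.~(\ref{eqn:S}) gives
\begin{equation}
\Gamma_1+\dots+\Gamma_k\le2(K+1)\tr G-\sum_\nu Q(A_\nu)\le\frac{K+1}{d}\,\Gamma,
\end{equation}
which is (\ref{eqn:Main}). It remains to prove (\ref{eqn:Q}).

For any orthonormal basis $\{|a\rangle\}$, let $\bm{x}_{ab}\in{\mathbb C}^k$ have the components $\langle a|X_\alpha|b\rangle$, and put $P_{ab}=|\bm{x}_{ab}|^2$. Then $\bm{x}_{ba}=\overline{\bm{x}_{ab}}$ and $M_{ab}=\sum_j\ip{bj}{aj}$. Orthonormality of the $X_\alpha$ gives
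\begin{equation}\label{eqn:Frame}
\sum_{a,b}P_{ab}=2K,\qquad\sum_{a,b}|\langle\bm{w},\bm{x}_{ab}\rangle|^2=|\bm{w}|^2\quad(\bm{w}\in{\mathbb C}^k).
\end{equation}
Bessel's inequality, applied to $|a\rangle\langle b|$ and to its real and imaginary parts, gives
\begin{equation}\label{eqn:Bessel}
P_{ab}\le1\quad\mbox{for all }a,b,\qquad|\re\bm{x}_{ab}|^2,\ |\im\bm{x}_{ab}|^2\le\frac12\quad\mbox{for }a\ne b.
\end{equation}
Since $M_{aa}=\sum_jP_{aj}$, the first of Eqs.~(\ref{eqn:Frame}) yields, for $a\ne b$,
\begin{equation}\label{eqn:Diag}
M_{aa}\le K+\frac{P_{aa}-P_{bb}}{2},\qquad M_{aa}+M_{bb}\le K+P_{ab}+\frac{P_{aa}+P_{bb}}{2}.
\end{equation}
In particular $M\le K+1/2$, so $Y$ is well defined and invertible. We denote its eigenvalues by $y_a$ and put $n_a=y_a^2$. The proof now divides into Case (i), $3\le k\le11$, and Case (ii), $k\ge12$.

{\it Case (i).} Put $C=3K/2+1$. We first show that
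\begin{equation}\label{eqn:Gap}
(y_a+y_b)^2\ge C\qquad(a\ne b).
\end{equation}
Work in an eigenbasis of $M$, let $n_a\le n_b$, and put $t=(1+P_{bb})/2\in[1/2,1]$. By (\ref{eqn:Bessel}) and (\ref{eqn:Diag}), $n_a\ge t$ and $n_a+n_b\ge K+1-t$. For $K\ge2$ it follows that $y_a+y_b\ge\sqrt t+\sqrt{K+1-2t}$. The right side is concave in $t$, so
\[
(y_a+y_b)^2\ge\min\Big\{K+\frac12+\sqrt{2K},\ K+2\sqrt{K-1}\Big\}.
\]
These two numbers are at least $C$ when $K^2-6K+1\le0$ and $(K-2)(K-10)\le0$, respectively, and both conditions hold for $2\le K\le11/2$. For $K=3/2$ we have $n_a\ge1/2$ and $n_a+n_b\ge5-\tr M=2$, so $(y_a+y_b)^2\ge2+\sqrt3>C$. This proves (\ref{eqn:Gap}).

In the same basis $[M,A]_{ab}=-(y_a+y_b)[Y,A]_{ab}$, and both commutators have zero diagonal. Thus $\|[Y,A]\|^2\le\|[M,A]\|^2/C$. For the rest of Case (i) we use an eigenbasis of $A$, and for $a\ne b$ we put $E_{ab}=|M_{ab}|^2/C$ and $T_{ab}=P_{ab}+E_{ab}$. Then
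\begin{equation}
(K+1)\|A\|^2-Q(A)=\frac12\sum_\alpha\|[X_\alpha,A]\|^2+\frac12\|[Y,A]\|^2\le\sum_{a<b}T_{ab}(A_{aa}-A_{bb})^2 .
\end{equation}
It is therefore enough to show that the graph Laplacian with weights $T_{ab}$ has no eigenvalue above $K+1$. For this we refine the classical estimate by the ergodicity coefficient \cite{ref:Dobrushin}.

Given two indices $u\ne v$, let $j,l$ run over the other indices and define
\begin{gather}
q=\frac{P_{uu}+P_{vv}}{2},\qquad h=\frac12\sum_{j,l}P_{jl},\qquad
\kappa=\sum_l\max\{P_{ul},P_{vl}\},\qquad\zeta=\sum_l\min\{P_{ul},P_{vl}\},\nonumber\\
\omega=\min\{1,P_{uv}+q\},\qquad\varepsilon=K+1-2P_{uv}-\kappa,\qquad F_{uv}=\sum_l(E_{ul}+E_{vl}).\label{eqn:Defs}
\end{gather}
Note that $K=P_{uv}+q+h+\kappa+\zeta$, so $\kappa+\omega\le K$. In Appendix A we prove
\begin{equation}\label{eqn:Pair}
\frac{CE_{uv}}{\kappa+\omega}+\frac{CF_{uv}}{K+3/2}\le\varepsilon,
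\end{equation}
where $0/0$ is read as $0$. Put $e_{uv}=2E_{uv}+F_{uv}-\varepsilon$ and $g=C/(K+3/2)-1=(K-1)/(2K+3)>0$. Since $2-C/K=(K-2)/(2K)\le g$ for $K\le6$, every pair $u\neq v$ satisfies
\begin{gather}
\tau_{uv}\equiv2T_{uv}+\sum_l\max\{T_{ul},T_{vl}\}\le K+1+e_{uv},\label{eqn:Tau}\\
e_{uv}\le g\,(E_{uv}-F_{uv}).\label{eqn:Excess}
\end{gather}

We also need the implication
\begin{equation}\label{eqn:Room}
e_{uv}>0\quad\Longrightarrow\quad\kappa-\zeta\ge T_{uv}+e_{uv}.
\end{equation}
Suppose $e_{uv}>0$. Then $E_{uv}>0$, and (\ref{eqn:Pair}) gives $e_{uv}\le[2-C/(\kappa+\omega)]E_{uv}$ and $E_{uv}\le(\kappa+\omega)\varepsilon/C$. Hence $s\equiv\kappa+\omega-C/2>0$, which forces $K>2$. Moreover,
\[
\varepsilon\le K+1-2P_{uv}+\omega-\frac C2\le\frac K4+\frac32\le\frac{2C}{3},
\qquad
E_{uv}+e_{uv}\le\Big(\frac12+\frac{3s}{C}\Big)\varepsilon\le\frac\varepsilon2+2s .
\]
On the other hand, $\kappa-\zeta-P_{uv}=2\kappa+q+h-K\ge C+2s-2\omega+q-K$. Subtracting, and using the first bound on $\varepsilon$, we find
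\[
\kappa-\zeta-T_{uv}-e_{uv}\ge\frac{5C}{4}-\frac{3K+1}{2}+(P_{uv}+q)-\frac{5\omega}{2}\ge\frac{3(K-2)}{8}>0,
\]
because $P_{uv}+q\ge\omega$ and $\omega\le1$. This proves (\ref{eqn:Room}).

Now suppose that $\lambda\phi_a=\sum_{b\ne a}T_{ab}(\phi_a-\phi_b)$ for a real vector $\phi\ne0$ and some $\lambda>K+1$. Then $\phi$ is not constant. Let it be largest at $u$ and smallest at $v$, and put $z_a=(\phi_u-\phi_a)/(\phi_u-\phi_v)\in[0,1]$. Subtracting the eigenvalue equations at $u$ and at $a\ne u$ gives
\begin{equation}\label{eqn:Diff}
\lambda z_a=2T_{ua}z_a+\sum_{b\ne u,a}\big[T_{ub}z_b+T_{ab}(z_a-z_b)\big].
\end{equation}
For $a=v$ this shows $\lambda\le\tau_{uv}$, so $e\equiv e_{uv}>0$. By (\ref{eqn:Room}), there is at least one index $l\ne u,v$. For every such $l$ we have $E_{ul}\le F_{uv}$ and $F_{ul}\ge E_{uv}$, and (\ref{eqn:Excess}) yields
\[
e_{ul}\le g\,(E_{ul}-F_{ul})\le g\,(F_{uv}-E_{uv})\le-e .
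\]
Thus $\lambda-\tau_{ul}\ge e$. Apply (\ref{eqn:Diff}) to the index $l\ne u,v$ with the largest $z_l$. Each term with $b\ne v$ is at most $\max\{T_{ub},T_{lb}\}z_l$, and the term with $b=v$ is at most $T_{uv}$. Hence $\lambda z_l\le\tau_{ul}z_l+T_{uv}(1-z_l)$, which gives
\[
z_l\le1-z_*,\qquad z_*=\frac{e}{T_{uv}+e}.
\]
The same argument applies to $-\phi$, with $u$ and $v$ exchanged. Therefore $z_*\le z_l\le1-z_*$ for all $l\ne u,v$. Returning to (\ref{eqn:Diff}) with $a=v$ and using (\ref{eqn:Room}), we obtain
\[
\lambda\le2T_{uv}+F_{uv}+\kappa-z_*(\kappa-\zeta)=K+1+e-z_*(\kappa-\zeta)\le K+1 .
\]
This contradiction settles Case (i).

{\it Case (ii).} Here $K\ge6$. Take an eigenbasis $|0\rangle,\dots,|d-1\rangle$ of $M$ in which $n_0$ is the smallest of the $n_a$. In this case and in Appendix B, $j,l$ run over $1,\dots,d-1$, and we redefine $q$ and $h$ by
\begin{equation}\label{eqn:Defs2}
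q=\frac{P_{00}}{2}\le\frac12,\qquad h=\frac12\sum_{j,l}P_{jl},\qquad\mu=\sum_jP_{0j}.
\end{equation}
Then $K=q+h+\mu$ and $n_0=1+h-q$. The range $n_0\le3/2$ is treated in Appendix B, so let $n_0\ge3/2$.

Put $Z_\alpha=Y^{-1/2}X_\alpha Y^{-1/2}$ and ${\mathcal T}(B)=\sum_\alpha Z_\alpha BZ_\alpha$. With $B=Y^{1/2}AY^{1/2}$ we have $Q(A)=\|B\|^2+\tr B{\mathcal T}(B)$, so we must show that the least eigenvalue $\lambda_-$ of ${\mathcal T}$ is at least $-1$. We may assume $\lambda_-<0$. Since ${\mathcal T}$ is a positive map, $|\tr B{\mathcal T}(B)|\le\tr|B|{\mathcal T}(|B|)$ for all Hermitian $B$. The largest eigenvalue of ${\mathcal T}$ is therefore at least $|\lambda_-|$. Summing the squares of all eigenvalues and then using Bessel's inequality, we get
\begin{equation}\label{eqn:HS}
2\lambda_-^2\le\sum_{\alpha,\beta}(\tr X_\alpha Y^{-1}X_\beta Y^{-1})^2\le\sum_\beta\|Y^{-1}X_\beta Y^{-1}\|^2=\sum_{a,b}\frac{P_{ab}}{n_an_b}.
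\end{equation}
If $n_0\ge\sqrt K$, the right side is at most $2$, as required.

Let $3/2\le n_0\le\sqrt K$. We have $M_{jj}\le P_{0j}+h+P_{jj}/2\le h+3/2$, so $n_j\ge n\equiv K-h-1/2$. Also $h\le n_0-1/2$, whence $n\ge K-n_0\ge n_0$. Since $\mu=n+1/2-q$, Eq.~(\ref{eqn:HS}) gives
\[
\lambda_-^2\le\frac{q}{n_0^2}+\frac{\mu}{n_0n}+\frac{h}{n^2}\le\frac1{n_0}+\frac1{2n_0^2}+\frac{n_0-1/2}{(K-n_0)^2}.
\]
For $n_0\le2$ this is at most $8/9+3/32<1$. For $n_0\ge2$ it is at most $5/8+1/[\sqrt K(\sqrt K-1)^2]<5/8+1/5<1$. Together with the appendices, this proves (\ref{eqn:Q}), and hence (\ref{eqn:Main}).

We turn to the optimality of (\ref{eqn:Main}). Take $H=0$ and a single real traceless $V=\mathrm{diag}(v_1,\dots,v_d)$. The coherence $|a\rangle\langle b|$ then decays at the rate $(v_a-v_b)^2/2$, and $\Gamma=d\tr V^2$. For $k=2m\le2d-2$, let the nonzero entries of $V$ be $m$ (once) and $-1$ ($m$ times). There are $2m$ rates equal to $(m+1)^2/2$, while $\Gamma=dm(m+1)$, so equality holds in (\ref{eqn:Main}).

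For $3\le k=2m+1\le2d-3$, put $c=[m+2+\sqrt{m(m+2)}\,]/2$, which satisfies $m/(c-1)+1/(2c-1)=1$. Let the nonzero entries of $V$ be $1$, $-1/(c-1)$ ($m$ times) and $-1/(2c-1)$. Then $k$ of the rates add up to
\[
\frac{mc^2}{(c-1)^2}+\frac{2c^2}{(2c-1)^2}=c\tr V^2=\frac cd\,\Gamma,
\]
and $(k+2)/2-c=1/[2(m+1+\sqrt{m(m+2)}\,)]<1/(2k)$. The constant in (\ref{eqn:Main}) thus exceeds the best one by less than $1/(2kd)$. We have not determined the exact constant for odd $k\ge3$.

In summary, relations (\ref{eqn:Main}) and (\ref{eqn:Known}) together say that the rates of every Lindblad-type master equation are majorized by one fixed profile:
\begin{equation}
(\Gamma_1,\dots,\Gamma_{d^2-1})\prec\frac{\Gamma}{d}\Big(1,1,\underbrace{\tfrac12,\dots,\tfrac12}_{2d-4},0,\dots,0\Big).
\end{equation}
In particular, if $\Gamma>0$, at most two rates can saturate (\ref{eqn:Known}). Taking $k=2d-3$ gives $\sum_{i\ge2d-2}\Gamma_i\ge\Gamma/(2d)$. This is a quantitative form of the counting result of Ref.~\cite{ref:Amato}, and it can be tested at finite precision. The relations also apply to any quantum channel $\Phi$, because $\Phi-\mathrm{id}$ has the form (\ref{eqn:MEq}). They then restrict the numbers $1-\re\lambda$, with $\lambda$ running over the eigenvalues of $\Phi$.

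The first new experimental test appears at $d=3$, where $\Gamma_1+\Gamma_2+\Gamma_3\le5\Gamma/6$. For example, rates proportional to $(10,10,10,1,1,1,1,1)$ are all nonzero and satisfy (\ref{eqn:Known}) strictly, yet no Lindblad-type master equation produces them. We do not claim that the relations are sufficient for such an equation to exist. Our proof uses complete positivity through (\ref{eqn:S}), and we leave open whether (\ref{eqn:Main}), like (\ref{eqn:Known}), extends to $2$-positive semigroups.

\appendix

\section{}

Here we prove (\ref{eqn:Pair}), in the notation (\ref{eqn:Defs}). Put $\delta=1-P_{uv}$, so that $\varepsilon=\delta+q+h+\zeta$, and let
\begin{gather*}
R_0=|\ip{uv}{uu}|^2+|\ip{uv}{vv}|^2,\qquad
R_1=\sum_l\big(|\ip{lu}{uu}|^2+|\ip{lv}{vv}|^2\big),\\
R_2=\sum_l\big(|\ip{lv}{uv}|^2+|\ip{ul}{uv}|^2\big).
\end{gather*}
Apply (\ref{eqn:Frame}) to the real vectors $\bm{w}=\bm{x}_{uu}$ and $\bm{x}_{vv}$, for which the pairs $(a,b)$ and $(b,a)$ contribute equally. Apply it also to $\bm{w}=\bm{x}_{uv}$, for which the pair $(u,v)$ contributes $P_{uv}^2$. This gives
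\begin{equation}\label{eqn:Budget}
R_0+R_1\le q,\qquad R_0+R_2\le P_{uv}\delta .
\end{equation}
Let $X''_\alpha$ be the block of $X_\alpha$ with rows and columns outside $\{u,v\}$. Let $U_\alpha$ be the block with the same rows and with columns $u,v$, and put $W=\sum_\alpha X''_\alpha U_\alpha$. In the entries of $M=\sum_\alpha X_\alpha^2$, separate the terms whose intermediate index is $u$ or $v$. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eqn:Split}
\sqrt{CE_{uv}}\le\sqrt{2R_0}+\sqrt{\kappa\zeta},\qquad\sqrt{CF_{uv}}\le\sqrt{R_1}+\sqrt{R_2}+\|W\|.
\end{equation}

We claim that
\begin{equation}\label{eqn:W}
\|W\|^2\le h\,(\kappa+\zeta+1/2).
\end{equation}
If $W\ne0$, take a singular value decomposition $\hat W\equiv W/\|W\|=s_1f_1g_1^\dagger+s_2f_2g_2^\dagger$. Here $s_1^2+s_2^2=1$, the vectors $g_1,g_2$ form an orthonormal basis of the span of $|u\rangle,|v\rangle$, and $f_1,f_2$ are orthonormal vectors in its complement (if $d=3$, take $s_2=0$ and $f_2=0$). Put $\xi_{i\alpha}=U_\alpha g_i$ and $J_\alpha=U_\alpha\hat W^\dagger=s_1\xi_{1\alpha}f_1^\dagger+s_2\xi_{2\alpha}f_2^\dagger$. Then $\|W\|=\sum_\alpha\tr X''_\alpha(J_\alpha+J_\alpha^\dagger)/2$ and $\sum_\alpha\|X''_\alpha\|^2=2h$, so
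\[
\|W\|^2\le h\sum_\alpha\big(\|J_\alpha\|^2+\re\tr J_\alpha^2\big).
\]
Omitting the index $\alpha$, we have $\|J\|^2=s_1^2|\xi_1|^2+s_2^2|\xi_2|^2$ and
\[
\tr J^2=s_1^2(f_1^\dagger\xi_1)^2+s_2^2(f_2^\dagger\xi_2)^2+2s_1s_2(f_1^\dagger\xi_2)(f_2^\dagger\xi_1).
\]
The last term has modulus at most $s_1^2|\xi_2|^2+s_2^2|\xi_1|^2$. Since $f_i\perp g_i$ and (\ref{eqn:Bessel}) holds in every orthonormal basis, $\sum_\alpha\re[(f_i^\dagger\xi_{i\alpha})^2]\le\sum_\alpha(\re f_i^\dagger X_\alpha g_i)^2\le1/2$. Finally, $\sum_\alpha(|\xi_{1\alpha}|^2+|\xi_{2\alpha}|^2)=\kappa+\zeta$. This proves (\ref{eqn:W}).

Now apply the Cauchy--Schwarz inequality to (\ref{eqn:Split}), using (\ref{eqn:W}) and $1+\omega+(\kappa+\zeta+1/2)\le K+3/2$:
\[
\frac{CE_{uv}}{\kappa+\omega}\le\frac{2R_0}{\omega}+\zeta,\qquad
\frac{CF_{uv}}{K+3/2}\le R_1+\frac{R_2}{\omega}+h .
\]
If $\omega=0$, all $R_i$ vanish by (\ref{eqn:Budget}), and (\ref{eqn:Pair}) follows. Otherwise (\ref{eqn:Budget}) gives
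\[
\frac{2R_0}{\omega}+R_1+\frac{R_2}{\omega}\le q+\frac{P_{uv}\delta+(1-\omega)R_0}{\omega}\le q+\delta .
\]
The last step is immediate for $\omega=1$. For $\omega=P_{uv}+q$ it follows from $1-\omega\le\delta$ and $R_0\le q$. Thus (\ref{eqn:Pair}) holds.

\section{}

Here we prove (\ref{eqn:Q}) for $K\ge6$ and $n_0\le3/2$, in the notation (\ref{eqn:Defs2}). The parameters lie in the quadrilateral
\begin{equation}\label{eqn:Region}
0\le q\le1/2,\qquad0\le h\le q+1/2 .
\end{equation}
Put $\gamma_1=n_0+2q=1+h+q$ and $\gamma_2=K-2h\ge4$. A prime denotes the block of a matrix on the complement of $|0\rangle$, so that $Y=y_0\oplus Y'$. We may change the basis of this complement without changing $q,h,\mu$. Choose it so that $A_{10}=b\ge0$ and $A_{j0}=0$ for $j\ge2$, and write $a=A_{00}$ and $r=\|A'\|$. Define
\[
\Xi_{lj}=\ip{j0}{l0},\qquad\eta=\re\ip{00}{01},\qquad\chi=|\re\bm{x}_{01}|^2-|\im\bm{x}_{01}|^2,\qquad\psi=\ip{00}{11}.
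\]
Block multiplication gives
\begin{align}
Q(A)={}&\gamma_1a^2+2a\tr\Xi A'+\sum_\alpha\tr X'_\alpha A'X'_\alpha A'+\tr Y'A'Y'A'\nonumber\\
&+2b^2(y_0Y_{11}+\chi+\psi)+4b\Big(a\eta+\re\sum_{j,l}A_{jl}\ip{j0}{l1}\Big).\label{eqn:Block}
\end{align}

We first bound the terms quadratic in $A'$. Bessel's inequality gives $\Xi\le1$, so
\[
Y'^2=K+1-\Xi-\sum_\alpha X'^2_\alpha\ge\gamma_2+\sum_\alpha\big(\|X'_\alpha\|^2-X'^2_\alpha\big).
\]
In particular $Y_{11}\ge\sqrt{\gamma_2}$. By the Wigner--Yanase theorem \cite{ref:WY}, the function $f(R)=\tr R^{1/2}A'R^{1/2}A'$ is concave on positive semidefinite matrices $R$. It is also nonnegative and homogeneous of degree one, hence superadditive and monotone. For a Hermitian $X$ with eigenvalues $\lambda_j$, we have in its eigenbasis
\[
f(\|X\|^2-X^2)+\tr XA'XA'=\sum_{j,l}|A'_{jl}|^2\Big[\sqrt{(\|X\|^2-\lambda_j^2)(\|X\|^2-\lambda_l^2)}+\lambda_j\lambda_l\Big]\ge0,
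\]
because $\|X\|^2\ge\lambda_j^2+\lambda_l^2$ for $j\ne l$. Consequently
\begin{equation}\label{eqn:Inner}
\sum_\alpha\tr X'_\alpha A'X'_\alpha A'+\tr Y'A'Y'A'\ge\gamma_2r^2 .
\end{equation}

Next put $\beta=(\sum_{j,l}|\ip{j0}{l1}|^2)^{1/2}$. Summing (\ref{eqn:Frame}) over $\bm{w}=\bm{x}_{j0}$ gives $\|\Xi\|^2+\beta^2\le\mu$. Summing it over $\bm{w}=\bm{x}_{jl}$ gives $2\beta^2\le2h$, since $|\ip{l1}{j0}|^2$ and $|\ip{1l}{0j}|^2$ are equal and occur as distinct terms. Hence
\[
\gamma_1\gamma_2-\|\Xi\|^2\ge q(\gamma_2+1)+h(\gamma_2-1)+\beta^2\ge\gamma_2(q+\beta^2).
\]
The form $Q_0=\gamma_1a^2-2\|\Xi\|\,|a|r+\gamma_2r^2$ therefore satisfies $(q+\beta^2)a^2\le Q_0$ and $(q+\beta^2)r^2\le(\gamma_1/\gamma_2)Q_0$. Write $\eta^2=\theta q$, with $\theta=0$ if $q=0$. Then
\[
(|a\eta|+\beta r)^2\le(q+\beta^2)(\theta a^2+r^2)\le(\theta+\gamma_1/\gamma_2)\,Q_0 .
\]
Inserting this and (\ref{eqn:Inner}) into (\ref{eqn:Block}), we obtain
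\[
Q(A)\ge Q_0-4b\sqrt{(\theta+\gamma_1/\gamma_2)Q_0}+2b^2\big(\sqrt{n_0\gamma_2}+\chi+\psi\big).
\]
The right side is nonnegative provided that
\begin{equation}\label{eqn:Scalar}
\sqrt{n_0\gamma_2}\ge2\theta-\chi-\psi+\frac{2\gamma_1}{\gamma_2}.
\end{equation}

It remains to check (\ref{eqn:Scalar}). From $\eta^2\le2q|\re\bm{x}_{01}|^2$ and (\ref{eqn:Bessel}) we get $\chi\ge(\theta-1)/2$. Equation (\ref{eqn:Frame}) with $\bm{w}=\bm{x}_{00}$ gives $4q^2+2\eta^2+\psi^2\le2q$. For $q>0$ it follows that
\[
2\theta-\chi-\psi\le\frac{3\theta+1}{2}+|\psi|\le2-3q-\frac{3\psi^2}{4q}+|\psi|\le2-\frac{8q}{3}.
\]
The final bound also holds for $q=0$, where $\theta=\psi=0$. Since $0\le h\le1$, we have $1/\gamma_2\le1/(6-2h)\le(2+h)/12$, and so $2\gamma_1/\gamma_2\le(2+4h+3q)/6$. Thus (\ref{eqn:Scalar}) follows from
\[
\sqrt{(1+h-q)(6-2h)}\ge\frac73+\frac{2h}{3}-\frac{13q}{6}.
\]
On the region (\ref{eqn:Region}) the left side is concave and the right side is affine, so only the vertices need checking. At $(h,q)=(0,0)$, $(1/2,0)$, $(0,1/2)$ and $(1,1/2)$ the inequality reads
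\[
\sqrt6\ge\frac73,\qquad\sqrt{\frac{15}{2}}\ge\frac83,\qquad\sqrt3\ge\frac54,\qquad\sqrt6\ge\frac{23}{12}.
\]
All four are true, and (\ref{eqn:Q}) is proved.

\begin{thebibliography}{99}
\bibitem{ref:Gorini}
V. Gorini, A. Kossakowski, and E.~C.~G. Sudarshan, J. Math. Phys. {\bf 17}, 821 (1976).
\bibitem{ref:Lindblad}
G. Lindblad, Commun. Math. Phys. {\bf 48}, 119 (1976).
\bibitem{ref:Kimura}
G. Kimura, Phys. Rev. A {\bf 66}, 062113 (2002).
\bibitem{ref:KAW}
G. Kimura, S. Ajisaka, and K. Watanabe, Open Syst. Inf. Dyn. {\bf 24}, 1740009 (2017); arXiv:2011.10346.
\bibitem{ref:CKKS}
D. Chru\'sci\'nski, G. Kimura, A. Kossakowski, and Y. Shishido, Phys. Rev. Lett. {\bf 127}, 050401 (2021).
\bibitem{ref:MKC}
P. Muratore-Ginanneschi, G. Kimura, and D. Chru\'sci\'nski, J. Phys. A {\bf 58}, 045306 (2025).
\bibitem{ref:CEKM}
D. Chru\'sci\'nski, F. vom Ende, G. Kimura, and P. Muratore-Ginanneschi, Rep. Prog. Phys. {\bf 88}, 097602 (2025).
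\bibitem{ref:ECKM}
F. vom Ende, D. Chru\'sci\'nski, G. Kimura, and P. Muratore-Ginanneschi, Linear Algebra Appl. {\bf 730}, 262 (2026).
\bibitem{ref:Tanninen}
P. Tanninen, arXiv:2610.37187.
\bibitem{ref:Disks}
D. Chru\'sci\'nski, S. Denisov, W. Tarnowski, and K. \.Zyczkowski, arXiv:2611.23556.
\bibitem{ref:Amato}
D. Amato and P. Facchi, {\it Number of steady states of quantum evolutions}, arXiv:2404.00440.
\bibitem{ref:GLLZ}
J. Ge, F. Li, Z. Lu, and Y. Zhou, Linear Algebra Appl. {\bf 592}, 134 (2020). For normal $V$, the $2m$ largest eigenvalues of $X\mapsto[V^\dagger,[V,X]]$ add up to at most $(2m+2)\|V\|^2$. The statement for arbitrary $V$ is the Lu--Wenzel conjecture, which we neither use nor prove.
\bibitem{note:Faithful}
Replace ${\mathcal L}\rho$ by ${\mathcal L}\rho+\epsilon[(\tr\rho)I/d-\rho]$ with $\epsilon>0$. This is again of the form (\ref{eqn:MEq}), and it has the stationary state $\epsilon\int_0^\infty e^{-\epsilon t}e^{t{\mathcal L}}(I/d)\,dt$. That state is positive definite, because the integrand is positive semidefinite everywhere and positive definite near $t=0$. Relation (\ref{eqn:Main}) survives the limit $\epsilon\to0$.
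\bibitem{ref:Fan}
K. Fan, Proc. Natl. Acad. Sci. USA {\bf 36}, 31 (1950).
\bibitem{ref:Dobrushin}
R.~L. Dobrushin, Theory Probab. Appl. {\bf 1}, 65 (1956). In our notation, the classical estimate is $\lambda\le\max_{u\ne v}\tau_{uv}$. It is rederived from (\ref{eqn:Diff}) in the text.
\bibitem{ref:WY}
E.~P. Wigner and M.~M. Yanase, Proc. Natl. Acad. Sci. USA {\bf 49}, 910 (1963); E.~H. Lieb, Adv. Math. {\bf 11}, 267 (1973).
\end{thebibliography}
\end{document}
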